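# Antimatter and the exact absorber condition in the direct-action theory of fields

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Kastner has argued that a direct-action theory can do without the Feynman propagator and still treat negative energy solutions as antiparticles. I determine when this is so, nonperturbatively, for a field with any finite number of modes. For an arbitrary stable absorber, the time-symmetric theory reproduces the standard laboratory probabilities if and only if it conserves probability. Antiparticles then emerge as positive energy excitations of the absorber. The customary light-tight box condition is neither necessary nor sufficient. For a linear absorber with round-trip transmission $T$, the worst-case error in a probability is exactly $\min\{1,\det(1+|T|)-1\}$ for the Dirac field. For a Bose field it is 1 unless $T=0$.

## 1. Introduction

In [1], Kastner proposed that the Feynman propagator $D_F$ is dispensable in the direct-action theory of Wheeler and Feynman [2], as extended to quantum currents by Davies [3]. Virtual processes are assigned the time-symmetric propagator $\overline D$, and absorber response supplies the rest of $D_F$. The antiparticle interpretation is carried over from ordinary field quantization.

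This leaves three questions. Which absorbers actually make $D_F$ dispensable? Can antiparticles be derived instead of carried over? And how large is the error when the absorber is imperfect? In this paper I answer the first two for arbitrarily interacting absorbers in their ground state, and give the exact answer to the third for linear absorbers. Sections 2 and 3 supply background. The new results are in Sections 4 and 5.

Throughout, the field has a mode cutoff, which does not appear in the general bounds. Matter is described by quantum operators, as in [3]. The results concern the S-operator built from $\overline D$, and I make no use of the additional collapse postulate of the transactional interpretation.

## 2. What the light-tight box left unsettled

Davies argued that $D_F$ may be replaced by $\overline D$ in a 'light-tight box', meaning that the system emits no real quanta when none are sent in (see the accounts in [4, 5]). Kastner later questioned whether this is the right quantum condition [5], but without a necessary and sufficient criterion for the $\overline D$ theory. Absorber response, including incomplete absorption, has also been studied extensively in cosmology [6]. As far as I know, that work does not bound the errors in arbitrary quantum experiments.

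Some condition is certainly needed. Bollini and Rocca proposed using $\overline D$ inside loop diagrams [7], and Anselmi showed that this prescription, taken by itself, violates unitarity and stability [8].

I will borrow several tools. The connection between symmetric ordering and time-symmetric contractions is known [9], as is the connection between symmetric ordering and parity [10]. Partial traces of unitary operators, with renormalized probabilities, occur in theories of closed timelike curves [11, 12]. Oreshkov, Costa and Brukner showed that a single laboratory with consistent probabilities cannot signal to its own past [13], which is a qualitative ancestor of Theorem 1. Ji, Lloyd and Wilde obtained the communication capacity of a noisy postselected loop [14], and my coin argument in Section 4 uses their amplification mechanism. Neither work addresses the absorber condition or gives the error formula of Theorem 2.

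## 3. The time-symmetric propagator as a trace: a brief review

Consider a Dirac field or a Bose field (Klein-Gordon or transverse electromagnetic). Let it have $d$ modes of nonzero frequency, counting both particles and antiparticles. Its state space $F$ has occupation basis $|n\rangle$ and number operator $N$. The free Hamiltonian $H_F$ has eigenvalues $\omega_n$, with $\omega_0=0$ and $\omega_n>0$ otherwise. In the symbols $\pm$ and $\mp$, the upper sign refers to the Dirac field.

Fermionic tensor products are graded, with the field placed last in the Jordan-Wigner ordering. Interactions, measurements and initial matter states have even fermion parity.

For an operator $X$ on matter and field, and $0\le z<1$, define the matter operator

$$E_z(X)=(1+z)^{\mp d}\,\mathrm{Tr}_F\big[(\pm z)^N X\big].\tag{1}$$

The weight in (1) is Gaussian, with mean occupation $\nu=\pm z/(1+z)$, so Wick's theorem applies. The time-ordered contraction has a state-independent part, which gives $\overline D$. Its remaining part is the vacuum value multiplied by $1\mp2\nu=(1-z)/(1+z)$. Thus, with symmetrically ordered vertices, $E_z(S)$ is the sum of the diagrams with no external lines of the field and with internal lines

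$$D_z=\overline D+\frac{1-z}{1+z}\,(D_F-\overline D).\tag{2}$$

The Feynman and direct-action S-operators are therefore

$$S_F=E_0(S)=\langle0|S|0\rangle,\qquad \overline S=\lim_{z\uparrow1}E_z(S).\tag{3}$$

For a linear coupling these are the usual time-ordered current-current exponentials.

For the Dirac field, $\overline S=2^{-d}\,\mathrm{Tr}_F S$. The Dyson series converges in norm for bounded interactions of finite duration, so this identity is exact. Notice that a plain trace knows nothing of the division into particles and antiparticles. For a Bose field, (3) defines the nonperturbative sum.

## 4. Antiparticles from an arbitrary absorber

Let the field meet an absorber, then a laboratory, and then the absorber again:

$$S_V=U_2VU_1 .\tag{4}$$

The unitaries $U_1,U_2$ act on the field and the absorber. They may be nonlinear, and the absorber may retain a memory between the two encounters. I call the absorber *stable* if its Hamiltonian satisfies $H_A\ge0$, its initial state satisfies $H_A\Omega=0$, and both $U_i$ commute with $H_A+H_F$.

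An *experiment* consists of an initial laboratory state $\lambda$ and any unitary $V$ on the laboratory and the field. Write

$$V(\lambda\otimes|n\rangle)=\sum_k v_{kn}\otimes|k\rangle,\qquad \sum_k\langle v_{kn},v_{kn'}\rangle=\delta_{nn'}.\tag{5}$$

Any such family of laboratory vectors with the appropriate parities can be realized. Couplings linear in the field suffice, since one can exchange the field with a set of matter modes, operate on those, and exchange back.

For a field operator $x$, put

$$\Phi(x)=\lim_{z\uparrow1}E_z(U_2xU_1)\,\Omega,\qquad y_{kn}=\Phi(|k\rangle\langle n|).$$

Laboratory operators commute with the $U_i$ and can be taken outside the trace. The direct-action final state is therefore

$$\Psi_V=\overline S_V(\lambda\otimes\Omega)=\sum_n\sum_k v_{kn}\otimes y_{kn}.\tag{6}$$

For a Bose field I assume that the $y_{kn}$ exist, and I admit only experiments for which the limit in (3) can be taken term by term as in (6). For the Dirac field this is no restriction. In both cases I assume $y_{00}\ne0$.

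Let $P$ project onto a laboratory outcome. Its weight is $q(P)=\|P\Psi_V\|^2$, and the total weight is $W(V)=\|\Psi_V\|^2$. In the standard theory, a stable absorber delivers the vacuum to the laboratory. The two predictions are thus

$$\overline p(P)=\frac{q(P)}{W(V)},\qquad p_F(P)=\sum_k\|Pv_{k0}\|^2 .\tag{7}$$

The first is the only probability rule proportional to squared amplitudes. With $W_0=\|y_{00}\|^2$, define

$$\varepsilon=\sup_{V,P}|\overline p(P)-p_F(P)|,\qquad \eta=\sup_V\left|\frac{W(V)}{W_0}-1\right|,$$

where the first supremum is over experiments with $W(V)>0$. Here $\varepsilon$ is the error made by dispensing with $D_F$. The number $\eta$ measures the failure of probability conservation, after removal of a constant vacuum factor.

**Theorem 1.** *For every stable absorber,*

$$\frac{\sqrt{1+\eta}-1}{\sqrt{1+\eta}+1}\le\varepsilon\le\eta .\tag{8}$$

*Moreover, $\varepsilon=0$ if and only if $y_{kn}=0$ for all $n\neq0$ and the map $J|k\rangle=y_{k0}/\sqrt{W_0}$ is an isometry. In that case, for all finite-rank $x$,*

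$$\Phi(x)=\sqrt{W_0}\,J\,x|0\rangle,\qquad H_AJ=JH_F .\tag{9}$$

*Proof.* Energy conservation and cyclicity of the trace give

$$e^{itH_A}\Phi(x)=\Phi\big(e^{itH_F}xe^{-itH_F}\big),\tag{10}$$

and the same holds at each $z<1$. Hence $y_{kn}$ is zero or has absorber energy $\omega_k-\omega_n$. Since $H_A\ge0$, we have $y_{0n}=0$ for $n\ne0$, again at each $z$.

To *reset* the field will mean to exchange it with an empty set of laboratory modes. An experiment consisting only of a reset has weight $W_0$.

Now take any experiment and outcome $P$, and let $Q=1-P$. Modify the experiment by resetting the field at the end whenever the outcome is $Q$. The $P$ branch is unchanged. In the $Q$ branch only the vectors $y_{0n}$ occur, so only $n=0$ contributes to (6). The new total weight is

$$W'=q(P)+W_0\,p_F(Q).\tag{11}$$

Since $|W'-W_0|\le\eta W_0$, it follows that

$$|q(P)/W_0-p_F(P)|\le\eta ,$$

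and likewise for $Q$. If $W(V)\ge W_0$, then $\overline p(P)\le q(P)/W_0\le p_F(P)+\eta$. If $W(V)\le W_0$, then $\overline p(P)\le1-q(Q)/W_0\le p_F(P)+\eta$. Interchanging $P$ and $Q$ proves $\varepsilon\le\eta$.

For the other bound, suppose $|W(V)/W_0-1|=\eta'$. The ratio $\kappa$ of the larger to the smaller of $W(V)$ and $W_0$ is at least $1+\eta'$. Let the laboratory toss a quantum coin to choose between $V$ and the reset, selecting the heavier one with standard probability $1/(1+\sqrt\kappa)$. The direct-action probability of that choice is $\sqrt\kappa/(1+\sqrt\kappa)$. Hence $\varepsilon\ge(\sqrt\kappa-1)/(\sqrt\kappa+1)$. If $W(V)=0$, an arbitrarily biased coin gives $\varepsilon=1$. This proves (8), with the left side read as 1 when $\eta=\infty$.

Suppose now that $\varepsilon=0$, so that $\eta=0$. Let $x$ be a finite-rank contraction of definite parity. Choose an experiment that applies $x$ to the field on outcome $P$ and resets it otherwise. Then (11) gives

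$$\|\Phi(x)\|^2=W_0\,\|x|0\rangle\|^2 .$$

Taking $x=|k\rangle\langle n|$ shows that $y_{kn}=0$ for $n\neq0$. Taking $x=|\phi\rangle\langle0|$ shows that $J$ is isometric on each parity sector. Since $J$ preserves parity, it is an isometry. Equation (9) follows by linearity and (10).

Conversely, under these conditions (6) becomes $\Psi_V=\sqrt{W_0}\sum_kv_{k0}\otimes J|k\rangle$, so $\overline p=p_F$. ∎

The coin can be read before the experiment is run. Thus any $\eta>0$ allows a later choice of operation to bias an earlier record.

So where are the antiparticles? For the Dirac field, $\Phi$ is defined by a trace that treats filled and empty modes alike. Let $\psi_f$ remove a quantum from a solution $f$ of frequency $-\omega<0$. When probability is conserved, (9) shows that $\Phi(\psi_f^\dagger)=0$, while $\Phi(\psi_f)$ is a nonzero absorber state of energy $+\omega$. That state is the antiparticle. Indeed $J$ places a faithful copy of the whole particle-antiparticle Fock space inside the absorber, and

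$$W_0^{-1}\big\langle\Phi(1),\Phi\big(\mathcal T\psi(x)\overline\psi(y)\big)\big\rangle=\langle0|\mathcal T\psi(x)\overline\psi(y)|0\rangle ,$$

where $\mathcal T$ denotes time ordering. The hole interpretation and the Feynman propagator have both been derived from stability and conservation of probability.

A simple sufficient condition is also available. Call the absorber *black* if $S_V(\lambda\otimes\Omega\otimes\phi)$ contains no field quanta, for every $V$ and every incoming field state $\phi$. Then only $n=0$ contributes to the trace in (1), and

$$\overline S_V(\lambda\otimes\Omega)=2^{\mp d}\,\langle0|S_V|0\rangle(\lambda\otimes\Omega).\tag{12}$$

The two theories then agree on the absorber's records as well.

The light-tight box demands the same thing only for $\phi=|0\rangle$. It constrains $\langle n|S|0\rangle$, whereas $\overline S$ also involves $\langle n|S|n\rangle$. This difference matters.

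**Proposition.** *For either statistics there are stable absorbers, light-tight for every experiment, with $\varepsilon\ge(2^{d/2}-1)/(2^{d/2}+1)$.*

*Proof.* Give each field mode two empty absorber modes of the same frequency. Let $U_1$ exchange the field mode with the first. Let $U_2$ exchange it with the second if the first is empty, and do nothing otherwise. This saturable absorber is stable, and its couplings are linear in the field. With vacuum incoming, the first mode stays empty and $U_2$ removes whatever the laboratory emits. So the box is light-tight.

Now evaluate the trace. Every incoming state is stored in the first modes, so $y_{kn}=0$ for $n\ne0$. For each mode with $k_j\geq1$ there are two contributions, according to whether $0$ or $k_j$ quanta came in. They leave the absorber modes in the orthogonal states $|0,k_j\rangle$ and $|k_j,0\rangle$, with amplitudes of equal modulus. A mode with $k_j=0$ has only one contribution. Hence emitting one quantum in every mode has weight $2^dW_0$, and (8) gives the claim. ∎

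Already for $d=1$, an emission with standard probability $1/2$ has direct-action probability $2/3$ in this box.

Nor does it help to require light-tightness for all matter states. Take $d=1$ and $S=e^{i\theta N\Pi}$, where $\Pi$ is a nontrivial matter projector and $0<\theta<\pi$. This operator never creates a quantum, and $S_F=1$. Yet

$$\overline S=1-\Pi+\Big(\frac{1+e^{i\theta}}{2}\Big)^{\pm1}\Pi ,$$

which is not even proportional to a unitary.

## 5. Imperfect absorbers: the direct-action account vs. the standard account

For a linear absorber the error can be found exactly, with the laboratory still completely arbitrary. Let $\mathfrak h$ and $\mathfrak a$ be the one-particle spaces of the field and the absorber. Let $\Omega$ be the absorber's Fock vacuum, and let $U_i=\Gamma(u_i)$ be second quantizations of energy-conserving unitaries on $\mathfrak h\oplus\mathfrak a$.

Write $t_i=(u_i)_{\mathfrak{hh}}$ for the transmission amplitudes, and $R=(u_2)_{\mathfrak{ha}}(u_1)_{\mathfrak{ah}}$ for the amplitude of absorption followed by re-emission. Assume $1+R$ is invertible. Define the *round-trip transmission* and an associated number by

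$$T=t_1(1+R)^{-1}t_2,\qquad \delta=\det(1+|T|)-1=\prod_j(1+s_j)-1,\tag{13}$$

where the $s_j$ are the singular values of $T$.

**Theorem 2.** *For the Dirac field,*

$$\varepsilon=\min\{1,\ \det(1+|T|)-1\}.\tag{14}$$

*For a Bose field, $\varepsilon=0$ if $T=0$, and $\varepsilon=1$ otherwise.*

*Proof.* There are four steps.

*(i) The amplitudes.* Let $w$ be a one-particle unitary on $\mathfrak m\oplus\mathfrak h$, where $\mathfrak m$ denotes matter modes. The coherent-state kernel of $\Gamma(w)$ is $\exp(\bar\xi w\xi)$, so (1) is a standard Gaussian integral [15]:

$$E_z(\Gamma(w))=\left[\frac{\det(1+zw_{\mathfrak{hh}})}{(1+z)^d}\right]^{\pm1}\Gamma\big(w_{\mathfrak{mm}}-z\,w_{\mathfrak{mh}}(1+zw_{\mathfrak{hh}})^{-1}w_{\mathfrak{hm}}\big).\tag{15}$$

At $z=1$, write this as $c\,\Gamma(\overline w)$. The map $\overline w$ is an isometry. Indeed, with $\xi=-(1+w_{\mathfrak{hh}})^{-1}w_{\mathfrak{hm}}a$, we have $w(a,\xi)=(\overline wa,-\xi)$, and $w$ preserves norms.

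Apply this to (4), with $V$ exchanging $\mathfrak h$ and a laboratory copy $\mathfrak h'$, so that $\mathfrak m=\mathfrak h'\oplus\mathfrak a$. Then

$$w_{\mathfrak{hh}}=R,\qquad w_{\mathfrak{h'h}}=t_1,\qquad w_{\mathfrak{hh'}}=t_2,\qquad w_{\mathfrak{h'h'}}=0 .$$

Thus $c\neq0$, and the $\mathfrak h'\to\mathfrak h'$ block of $\overline w$ is $-T$. The singular value decomposition gives

$$\overline we_j=s_je_j'+r_jf_j,\qquad r_j=\sqrt{1-s_j^2},$$

with orthonormal bases $e_j$ and $e_j'$, and orthonormal $f_j\in\mathfrak a$ for those $j$ with $r_j>0$.

Label the quanta leaving the laboratory by the $e_j$ and those entering by the $e_j'$. This does not affect (5)-(7). For the exchange experiment with initial laboratory state $|k\rangle$, the final state is $\sum_n|n\rangle\otimes y_{kn}$, up to ordering signs in each term. Comparison with the expansion of $c\,\Gamma(\overline w)(|k\rangle\otimes\Omega)$ gives

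$$y_{kn}=c\,\sigma_{kn}\prod_j\binom{k_j}{n_j}^{1/2}s_j^{n_j}r_j^{k_j-n_j}\;|k-n\rangle ,\tag{16}$$

with $y_{kn}=0$ unless every $n_j\le k_j$. Here $\sigma_{kn}$ is a sign, and $|k-n\rangle$ is built from the $f_j$. If $T=0$, Theorem 1 now gives $\varepsilon=0$ for both statistics. Assume henceforth that $T\ne0$, and drop the common factor $c$.

*(ii) The Dirac upper bound.* We may suppose $\delta<1$. Regard occupation patterns as sets of modes, and put $s^n=\prod_{j\in n}s_j$ and $\rho_m=\prod_{j\in m}r_j^2$. Equations (6) and (16) give

$$\Psi_V=\sum_m\sqrt{\rho_m}\,(x_m+g_m)\otimes|m\rangle,$$

where

$$x_m=\sigma_{m0}v_{m0},\qquad g_m=\sum_{n\ne\emptyset,\ n\cap m=\emptyset}\sigma_{m\cup n,n}\,s^n\,v_{m\cup n,n}.$$

Let $\delta_m=\prod_{j\notin m}(1+s_j)-1$, which is the sum of the $s^n$ occurring in $g_m$. By Cauchy-Schwarz and (5),

$$\sum_m\frac{\|g_m\|^2}{\delta_m}\le\sum_{n\neq\emptyset}s^n\sum_{m:\,m\cap n=\emptyset}\|v_{m\cup n,n}\|^2\le\delta .\tag{17}$$

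Terms with $\delta_m=0$ have $g_m=0$ and are omitted, here and below.

Fix $P$, and set $Q=1-P$, $p=p_F(P)=\sum_m\|Px_m\|^2$ and $\gamma=p+\delta$. We must show that $\overline p(P)\le\gamma$, so we may suppose $\gamma<1$. Put $b=2\gamma-\delta=2p+\delta$, which lies in $(0,2)$.

The key estimate is

$$\frac{2(1-\gamma)}{\rho_m}+\delta_m\le2-b .\tag{18}$$

To prove it, let $\mu=\prod_{j\in m}(1+s_j)-1$, so that $\mu\le\delta\le\gamma$. Then $\delta-\delta_m=\mu(1+\delta_m)\ge\mu$. Also $\rho_m\ge1-\sum_{j\in m}s_j^2\ge1-\mu^2$. Consequently

$$2(1-\gamma)\Big(\frac1{\rho_m}-1\Big)\le\frac{2(1-\mu)\mu^2}{1-\mu^2}=\frac{2\mu^2}{1+\mu}\le\mu\le\delta-\delta_m ,$$

which is (18).

Now use the Cauchy-Schwarz inequality in the form

$$\frac{\|x+g\|^2}{A+B}\le\frac{\|x\|^2}{A}+\frac{\|g\|^2}{B}\qquad(A,B>0).$$

Since $\rho_m\le1$ and $b+\delta_m\le2\gamma$, it gives

$$\frac{\rho_m\|P(x_m+g_m)\|^2}{2\gamma}\le\frac{\|Px_m\|^2}{b}+\frac{\|Pg_m\|^2}{\delta_m}.$$

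Applied to $x_m=(x_m+g_m)-g_m$, together with (18), it gives

$$\frac{\|Qx_m\|^2}{2-b}\le\frac{\rho_m\|Q(x_m+g_m)\|^2}{2(1-\gamma)}+\frac{\|Qg_m\|^2}{\delta_m}.$$

Add these two inequalities, sum over $m$, and use (17):

$$\frac{q(P)}{2\gamma}-\frac{q(Q)}{2(1-\gamma)}\le\frac pb-\frac{1-p}{2-b}+\delta=\delta-\frac{\delta}{b(2-b)}\le0 .$$

Thus $q(P)\le\gamma W(V)$. The same argument for $Q$ shows that $\varepsilon\le\delta$.

*(iii) The Dirac lower bound.* Take unit vectors $x,g$ of a two-level laboratory. Let $v_{00}=\sigma_{00}x$, let $v_{nn}=\sigma_{nn}g$ for $n\neq0$, and let all other $v_{kn}$ vanish. This satisfies (5). The standard theory leaves the laboratory in the state $x$, whereas (16) leaves it in $x+\delta g$.

The largest difference in probabilities between two pure states is the sine of the angle between them. For $\delta<1$, the choice $\langle x,g\rangle=-\delta$ makes this sine equal to $\delta$. For $\delta>1$, the choice $\langle x,g\rangle=-1/\delta$ makes the states orthogonal. For $\delta=1$, the sine tends to 1 as $\langle x,g\rangle\downarrow-1$. This proves (14).

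*(iv) The Bose field.* Let $s=s_1>0$, and fix $M$. Suppose the incoming state consists of $n$ quanta in the mode $e_1'$ alone, with $1\le n\le M$. Let the laboratory then register a click, record $n$, and send out $k(n)$ quanta in $e_1$. On every other incoming state let it reset the field. Only finitely many terms contribute to (6), at each $z$, so this experiment is admitted.

By (16), the reset branch has weight 1, and the record $n$ has weight $B(k(n),n)$, where

$$B(k,n)=\binom kn s^{2n}(1-s^2)^{k-n}.$$

Now $s^2B(k,n)$ is the probability that success number $n+1$, in trials with success probability $s^2$, occurs on trial $k+1$. The mean trial number is $(n+1)/s^2$. By Markov's inequality, at least half the probability lies on the first $2(n+1)/s^2$ trials. We can therefore choose $k(n)$ with $B(k(n),n)\ge1/(4(n+1))$.

The harmonic series diverges, so the direct-action probability of a click tends to 1 as $M\to\infty$. Its standard probability is 0. ∎

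The contrast has a simple origin. An amplifier can make up for any loss in a bosonic loop, while the exclusion principle forbids this for the Dirac field.

Since $\mathrm{Tr}|T|\le\delta\le e^{\mathrm{Tr}|T|}-1$, the Dirac error vanishes as the cutoff is removed if and only if $\mathrm{Tr}|T|\to0$. More generally, if $T$ converges in trace norm, the limiting error is (14) with a Fredholm determinant.

For a local example, let the absorber consist of two Dirac fields $\chi_1,\chi_2$ with the same mass as $\psi$. Switch on the couplings

$$H_l(t)=i\,g_l(t)\int\big(\chi_l^\dagger\psi-\psi^\dagger\chi_l\big)\,d^3x,\qquad l=1,2,$$

before and after the experiment, respectively. These commute with the free Hamiltonian and rotate the fields through angles $\theta_l=\int g_l\,dt$, which I take in $[0,\pi/2]$. Then $R=0$, and $T$ is the multiple $s=\cos\theta_1\cos\theta_2$ of the identity. Hence

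$$\varepsilon=\min\{1,(1+s)^d-1\}.\tag{19}$$

Three conclusions follow.

First, the choice $\theta_1=\pi/2$, $\theta_2=0$ gives $\varepsilon=0$, although everything the laboratory emits escapes. So a light-tight box is not necessary for standard laboratory statistics.

Second, define the round-trip optical depth by $s^2=e^{-\tau}$. An accuracy $\varepsilon_0<1$ is guaranteed exactly when $\tau\ge-2\ln[(1+\varepsilon_0)^{1/d}-1]$. For small $\varepsilon_0$ this threshold is about $2\ln(d/\varepsilon_0)$.

Third, for even field operators $x$ we have $\langle\Omega,\Phi(x)\rangle=2^{-d}\,\mathrm{Tr}[s^Nx]$. The propagator dressed by absorber response is therefore the $D_s$ of (2), which tends to $D_F$ as $s\to0$. Yet $\varepsilon=1$ whenever $sd\ge1$. Recovering the Feynman propagator to high accuracy does not by itself recover the predictions of the Feynman theory.

## 6. Conclusion

For a field with finitely many modes, and interactions ordered as in (4), the proposal of [1] now has an exact domain of validity. With a stable absorber, the Feynman propagator can be eliminated precisely when the time-symmetric theory conserves probability, and the two defects control each other independently of the cutoff. The antiparticle interpretation is then a consequence of the theory. The price is that the absorber must contain a full copy of the Fock space.

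A light-tight box does not ensure this, although a black absorber does. For linear absorbers the exact condition is $T=0$. The Dirac theory tolerates a small violation, with error $\det(1+|T|)-1$, while a Bose theory tolerates none if arbitrary amplifiers are allowed.
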